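\documentclass[aps,prd,amsmath,nofootinbib]{revtex4}
\usepackage{amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Non-vanishing cosmological constant and source-free\\
super-Poincare-invariant Universes in every dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aminova and Lyulinsky \cite{AL} showed that the invariant supermetric of the $(4|4)$-dimensional Minkowski superspace solves the Einstein superequations with a purely fermionic source and a nonzero cosmological constant. We consider all invariant supermetrics for any space-time dimension $D\geq2$, any number $n$ of supercharges and any number $k$ of central charges. We show that positivity of energy forces the cosmological constant to be nonzero and fixes its sign. We then find all spinor modules for which the source can be removed altogether, and all those for which this can be done with a single time direction. In four dimensions source-free solutions exist for every $N\geq2$, with $2N-4$ spacelike central charges, whereas without central charges only $N=2$ is possible. Finally we prove that no warped compactification removes the source for $N=1$, $D=4$, or for $D\geq8$ with at most $32$ supercharges.
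\end{abstract}

\maketitle

\section{Introduction.}

Invariance under the Poincare supergroup fixes a supermetric up to finitely many constants, and one can ask which field equations this supermetric satisfies. For $N=1$ supersymmetry in four dimensions Aminova and Mochalov \cite{AM} obtained the family of invariant superspaces $SM(4,4|\lambda,\mu)$. Using the super-Riemannian calculus of Akulov and Volkov \cite{AV}, Aminova and Lyulinsky \cite{AL} showed that these spaces solve
\begin{equation}\label{SEE}
R_{AB}-\tfrac12Rg_{AB}+\Lambda g_{AB}=T_{AB}
\end{equation}
with a purely fermionic $T_{AB}$ and with $\Lambda=-12/(\lambda^2-\mu^2)\neq0$ (we quote the sign from their Sec.~V). The source $T_{AB}$ is read off from the geometry. It is therefore natural to ask why $\Lambda$ cannot vanish, and whether the effect survives with no source at all.

The closest earlier work on the second question is the gauge supersymmetry of Arnowitt and Nath \cite{AN}, reviewed in \cite{Nath}. For four-dimensional $N$-extended superspace without central charges they reduced $R_{AB}=\kappa g_{AB}$ to algebraic conditions on generalized Dirac matrices and found that $\kappa\neq0$ selects $N=2$. That case of our Ricci formulae, and of the relation $n=2(D+k)$ below, should be credited to them. Recent studies of homogeneous Einstein supermetrics \cite{ZGPR,AYZ} concern flag supermanifolds and basic classical supergroups.

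We obtain three results. Theorem~\ref{t1} extends the effect of \cite{AL} to all $D$, $n$, $k$ and traces it to positivity of energy. Theorem~\ref{t2}, the main result, is a necessary and sufficient condition on the spinor module for a solution with $T_{AB}=0$ to exist. It shows that central charges lift the restriction $N=2$ and give source-free solutions in every dimension. Theorem~\ref{t3} gives obstructions which hold for an arbitrary compact internal space.

Several tools are borrowed. Coordinates conjugate to central charges go back to Sohnius \cite{Soh}. Sections III and IV are the graded form of the calculus of two-step nilpotent groups \cite{Kap,Eb}. The relation $n=2(D+k)$ is a graded counterpart of the trace obstruction of Conti and Rossi \cite{CR}. Graphs were used to build nilpotent algebras and special metrics on them in \cite{DM,LW}. The argument of Section VII is modelled on the no-go theorems of \cite{GMN}.

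Section II describes the invariant supermetrics, and Sections III and IV give their superconnection and supercurvature. The Einstein superequations are analyzed in Section V and solved without a source in Section VI. Section VII deals with warped superspaces.

Let us fix the terminology. Supermanifolds are real, and $\sigma(X)\in\{0,1\}$ is the parity of $X$. A supermetric is an even non-degenerate bilinear form on vector fields with $g(X,X')=(-1)^{\sigma(X)\sigma(X')}g(X',X)$. Setting the odd coordinates to zero gives an ordinary pseudo-Riemannian manifold, the \textit{body}. The symbol $\tr$ always denotes the ordinary trace. The supertrace $\str$ of an even operator is its trace on the even subspace minus its trace on the odd subspace.

\section{The super-Poincare-invariant superspaces.}

Let $V=\RR^{1,D-1}$, $D\geq2$, with $\eta=\diag(-1,1,\ldots,1)$. Let $S$ be a \textit{spinor module}, i.e. a sum of $N\geq1$ irreducible real spin representations of the Lorentz algebra, and put $n=\dim S$. Let $Z=\RR^k$, $k\geq0$, be a trivial module, the space of central charges. We write
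\[
W=V\oplus Z,\qquad m=D+k,
\]
and use the indices $a$ for $V$, $p$ for $Z$, $i=(a,p)$ for $W$ and $\alpha$ for $S$.

The supertranslation algebra is $W\oplus S$, where $W$ is even and central, $S$ is odd, and $[s,t]=\Gamma^i(s,t)\partial_i$ is a symmetric Lorentz-equivariant bracket. We always assume \textit{positivity of energy}:
\begin{equation}\label{pos}
\Gamma^0(s,s)>0\quad\text{for all } s\neq0.
\end{equation}
Every spinor module has a $V$-valued bracket with this property \cite{Del}.

On the superspace with coordinates $(x^i,\theta^\alpha)$ put
\begin{equation}\label{QD}
Q_\alpha=\partial_\alpha-\tfrac12\Gamma^i_{\alpha\beta}\theta^\beta\partial_i,\qquad
D_\alpha=\partial_\alpha+\tfrac12\Gamma^i_{\alpha\beta}\theta^\beta\partial_i .
\end{equation}
A supermetric is \textit{invariant} if $\partial_i$, $Q_\alpha$ and the Lorentz generators are Killing fields. We have $[D_\alpha,D_\beta]=\Gamma^i_{\alpha\beta}\partial_i$, so we identify $W\oplus S$ with the real span of the frame $(\partial_i,D_\alpha)$.

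This frame supercommutes with $\partial_i$ and $Q_\alpha$. The Killing superequations for these fields thus say that the frame components of $g$ are constant. The components $g(\partial_i,D_\alpha)$ are odd and hence vanish. Lorentz invariance makes $V$ orthogonal to $Z$ and $g|_V$ proportional to $\eta$. Up to a constant factor, the general invariant supermetric is therefore
\begin{equation}\label{SM}
ds^2=\Pi^b\Pi^a\eta_{ab}+\Pi^q\Pi^p h_{pq}+d\theta^\beta d\theta^\alpha\omega_{\alpha\beta},\qquad
\Pi^i=dx^i-\tfrac12d\theta^\alpha\Gamma^i_{\alpha\beta}\theta^\beta .
\end{equation}
Here $h$ is a non-degenerate symmetric form on $Z$ and $\omega$ is a Lorentz-invariant symplectic form on $S$. Multiplying $g$ by a constant only divides $\Lambda$ by that constant.

The body of (\ref{SM}) is flat, and it is Lorentzian when $h>0$. For $D\geq3$ and a Lorentzian body nothing is lost by excluding tensorial charges, since the Lorentz algebra must act trivially on the positive definite complement of $V$.

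Define operators $J_w$ on $S$, for $w\in W$, by
\begin{equation}\label{J}
\omega(J_ws,t)=g(w,[s,t]).
\end{equation}
The symmetry of the bracket is equivalent to
\begin{equation}\label{sp}
\omega(J_ws,t)=-\omega(s,J_wt),
\end{equation}
i.e. to $J_w\in\mathfrak{sp}(S,\omega)$. The map $w\mapsto J_w$ is Lorentz-equivariant. We write $J_i=J_{\partial_i}$.

A null vector $v\in V$ is an eigenvector with eigenvalue $1$ of some boost generator $L$, so $[L,J_v]=J_v$. On $S$ this generator is diagonalizable with eigenvalues $\pm\frac12$, whence $J_v^2=0$. A quadratic form vanishing on the light cone is a multiple of $\eta$. It follows that
\begin{equation}\label{Cl}
J_aJ_b+J_bJ_a=2\eta_{ab}H,\qquad H=-J_0^2 .
\end{equation}
The operator $H$ commutes with the Lorentz algebra and with every $J_a$.

By (\ref{J}), $\Gamma^0(s,t)=-\omega(J_0s,t)$. By (\ref{pos}) and (\ref{sp}), $J_0$ is invertible and is antisymmetric for the Euclidean product $\Gamma^0$. Hence $H$ is symmetric and positive definite for this product, and
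\begin{equation}\label{tau}
\tau\equiv\tr H>0 .
\end{equation}

\section{A superconnection of the invariant superspaces.}

The Levi-Civita superconnection is the unique even connection satisfying (see \cite{AV,ZGPR})
\begin{gather*}
\nabla_XX'-(-1)^{\sigma(X)\sigma(X')}\nabla_{X'}X=[X,X'],\\
Xg(X',X'')=g(\nabla_XX',X'')+(-1)^{\sigma(X)\sigma(X')}g(X',\nabla_XX'').
\end{gather*}
For the supermetric (\ref{SM}), with $u,w\in W$ and $s,t\in S$, it is
\begin{equation}\label{conn}
\nabla_uw=0,\qquad \nabla_ws=\nabla_sw=-\tfrac12J_ws,\qquad \nabla_st=\tfrac12[s,t].
\end{equation}
Indeed, the first condition is evident. The second is nontrivial only when exactly one argument is even. For $(w,s,t)$ it is (\ref{sp}), and for $(s,w,t)$ and $(s,t,w)$ it is (\ref{J}).

\section{A supercurvature of the invariant superspaces.}

The curvature supertensor is
\[
R(X,X')=\nabla_X\nabla_{X'}-(-1)^{\sigma(X)\sigma(X')}\nabla_{X'}\nabla_X-\nabla_{[X,X']}.
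\]
Substitution of (\ref{conn}) gives, for $u,w\in W$ and $\xi,s,t\in S$,
\begin{equation}\label{curv}
\begin{aligned}
R(u,w)|_W&=0, & R(u,w)s&=\tfrac14[J_u,J_w]s,\\
R(s,u)w&=-\tfrac14J_uJ_ws, & R(u,s)t&=\tfrac14[s,J_ut],\\
R(s,t)u&=-\tfrac14[s,J_ut]-\tfrac14[t,J_us],\qquad &
R(\xi,s)t&=\tfrac12J_{[\xi,s]}t-\tfrac14J_{[s,t]}\xi-\tfrac14J_{[\xi,t]}s .
\end{aligned}
\end{equation}

\section{The Einstein superequations.}

For frame fields $X',X''$ of equal parity the Ricci tensor is $\Ric(X',X'')=\str\big(X\mapsto R(X,X')X''\big)$. For frame fields of opposite parity it vanishes. The scalar curvature $R$ is the supertrace of the Ricci operator. Put
\[
C=g^{ij}J_iJ_j ,
\]
where $g^{ij}$ is inverse to $g|_W$. By (\ref{sp}) the operator $C$ is self-adjoint for $\omega$.

From (\ref{curv}) we get at once $\Ric(u,w)=\frac14\tr J_uJ_w$. To find $\Ric(s,t)$ we use $[s,t]=g^{ij}\omega(J_is,t)\partial_j$ and $\tr J_w=0$:
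\begin{align*}
\tr\big(u\mapsto R(u,s)t\big)&=\tfrac14g^{ij}\omega(J_js,J_it)=-\tfrac14\omega(Cs,t),\\
\tr\big(\xi\mapsto R(\xi,s)t\big)&=\tfrac12\omega(Ct,s)-\tfrac14\omega(Cs,t)=-\tfrac34\omega(Cs,t).
\end{align*}
Subtracting the second line from the first, we obtain
\begin{equation}\label{Ric}
\Ric(u,w)=\tfrac14\tr J_uJ_w,\qquad \Ric(s,t)=\tfrac12\omega(Cs,t),\qquad R=-\tfrac14\tr C .
\end{equation}
In particular, (\ref{Cl}) gives $R_{ab}=\frac{\tau}{4}\eta_{ab}$.

Call a subspace $\cU\subset\mathfrak{sp}(S,\omega)$ non-degenerate if the form $\tr XX'$ is non-degenerate on it. For such a subspace with an orthogonal basis $X_1,X_2,\ldots$ put
\begin{equation}\label{P}
P(\cU)=\sum_j\frac{X_j^2}{\tr X_j^2}.
\end{equation}
This operator does not depend on the basis, is additive under orthogonal sums, and has trace $\dim\cU$.

As in \cite{AL}, we call $T_{AB}$ \textit{purely fermionic} if $T(\partial_i,\cdot)=0$. By (\ref{SEE}) this means that $\Ric=(R/2-\Lambda)g$ on $W$. The $V$-components force $R/2-\Lambda=\tau/4$. The mixed $V$--$Z$ components vanish by Lorentz invariance. What remains is the condition
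\begin{equation}\label{h}
\tr J_pJ_q=\tau h_{pq}.
\end{equation}
If it holds, then $\cZ=J(Z)$ is a non-degenerate subspace of dimension $k$, and $C=DH+\tau P(\cZ)$, $R=-m\tau/4$. Together with (\ref{tau}) this proves the following.

\begin{theorem}\label{t1}
No invariant supermetric (\ref{SM}) is Ricci-flat. Such a supermetric solves (\ref{SEE}) with a purely fermionic source if and only if (\ref{h}) holds; for $k=0$ it always does. In that case
\begin{equation}\label{LT}
\Lambda=-\frac{(m+2)\,\tau}{8}<0,\qquad
T(s,t)=\omega(\widehat Ts,t),\qquad
\widehat T=\frac D2H+\frac\tau2P(\cZ)-\frac\tau4 .
\end{equation}
\end{theorem}

The paper \cite{AL} uses the opposite signature and complex Dirac matrices, and does not impose (\ref{pos}). This affects only the inequality (\ref{tau}). There $D=n=4$, $k=0$ and $H=4/(\lambda^2-\mu^2)$. Our formulae then give $R=-4H$, $\Lambda=-3H$ and $\widehat T=H$, as in Sec.~V of \cite{AL}.

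We turn to the case $T_{AB}=0$. By (\ref{LT}) it is equivalent to (\ref{h}) together with
\begin{equation}\label{vac}
P(\cZ)=\frac12-\frac{D}{\tau}H .
\end{equation}
The trace of (\ref{vac}) is $k=n/2-D$, i.e. $n=2m$. Moreover, $P(\cZ)$ must be diagonalizable with real eigenvalues less than $\frac12$. The subspace $\cZ$ lies in the centralizer $\mathfrak c$ of the Lorentz algebra in $\mathfrak{sp}(S,\omega)$.

Conversely, let $\omega$ be given, and let $\cZ\subset\mathfrak c$ be a non-degenerate subspace with these two properties. The operator $K=\frac12-P(\cZ)$ has positive eigenvalues and trace $D$. It commutes with the Lorentz algebra and is $\omega$-self-adjoint, so its eigenspaces are mutually $\omega$-orthogonal spinor modules. Choose a $V$-valued bracket satisfying (\ref{pos}) on each eigenspace, and take their direct sum. The resulting operators $J'_a$ and $H'$ commute with $K$. Put
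\[
J_a=K^{1/2}H'^{-1/2}J'_a .
\]
The factor $K^{1/2}H'^{-1/2}$ is Lorentz-invariant, commutes with $J'_a$, is $\omega$-self-adjoint, and is positive definite for $\Gamma'^0$. Hence the $J_a$ define through (\ref{J}) another $V$-valued bracket satisfying (\ref{pos}), now with $H=K$ and $\tau=D$. Finally take $Z=\cZ$, $J_X=X$ and $h(X,X')=\tau^{-1}\tr XX'$, and define the $Z$-part of the bracket by (\ref{J}). Then (\ref{h}) and (\ref{vac}) hold. We have proved

\begin{lemma}\label{l1}
A pair $(S,\omega)$ occurs in a solution with $T_{AB}=0$ if and only if $\mathfrak c$ contains a non-degenerate subspace $\cZ$ of dimension $n/2-D$ for which $P(\cZ)$ is diagonalizable with real eigenvalues less than $\frac12$. The body is Lorentzian exactly when $\tr X^2$ is positive definite on $\cZ$.
\end{lemma}

\section{The source-free superuniverses.}

\textit{The centralizer.} We use the classification of Lorentzian spinors (\cite{Del}; \cite{DFLV}, Tables 2 and 3). Congruences are modulo $8$. An irreducible real spin representation has commutant $\RR$ for $D\equiv1,2,3$, $\CC$ for $D\equiv0,4$, and $\HH$ for $D\equiv5,6,7$. Its real dimension $d$ is $2^{\lfloor(D-1)/2\rfloor}$ in the first case and twice this number in the other two. For $D\equiv2,6$ there are two such representations $S_\pm$, dual to each other. Otherwise there is one, $S_0$, and the underlying complex spin representation has an invariant bilinear form, which is skew for $D\equiv3,4,5$ and symmetric for $D\equiv7,0,1$.

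Define the \textit{block} $B$ to be $S_+\oplus S_-$ for $D\equiv2,6$, $S_0\oplus S_0$ for $D\equiv0,1$, and $S_0$ otherwise. Put $b=\dim B$; this number is even. By Schur's lemma, invariant forms on $S$ correspond to forms on the multiplicity spaces. The normal forms of the latter show that $S$ has an invariant symplectic form exactly when it is a sum of blocks, and that then
\[
(S,\omega)\simeq\bigoplus_{i=1}^r(B,\varepsilon_i\omega_B),\qquad n=rb,\qquad \varepsilon_i=\pm1 .
\]
All signs $\varepsilon_i$ can be taken positive unless $D\equiv3,7$. In this section $i,j$ label the blocks.

Let $\mathbb A$ be the commutant of the Lorentz algebra on $B$, and let $a^\sharp$ be the $\omega_B$-adjoint of $a\in\mathbb A$. Then $\mathfrak c$ consists of the $r\times r$ matrices over $\mathbb A$ with $X_{ji}=-\varepsilon_i\varepsilon_jX_{ij}^\sharp$. The eight cases are listed below. Here $\RR(2)$ and $\CC(2)$ are algebras of $2\times2$ matrices, $\operatorname{adj}$ is the adjugate, and the last two columns are explained after the table.
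\[
\begin{array}{c|c|c|c|c|c|c}
D \bmod 8&\ b\ &\mathbb A&a^\sharp&\mathfrak c&(e,l)&(e_+,l_+)\\ \hline
1&2d&\RR(2)&\operatorname{adj}a&\mathfrak{sp}(2r,\RR)&(4,3)&(2,2)\\
2&2d&\RR\oplus\RR&(a_2,a_1)&\mathfrak{gl}(r,\RR)&(2,1)&(1,1)\\
3&d&\RR&a&\mathfrak{so}(p,r-p)&(1,0)&-\\
4&d&\CC&a&\mathfrak{so}(r,\CC)&(2,0)&(1,0)\\
5&d&\HH&-\mathbf i\,\bar a\,\mathbf i&\mathfrak{so}^*(2r)&(4,1)&(2,0)\\
6&2d&\HH\oplus\HH&(\bar a_2,\bar a_1)&\mathfrak{gl}(r,\HH)&(8,4)&(4,1)\\
7&d&\HH&\bar a&\mathfrak{sp}(p,r-p)&(4,3)&-\\
0&2d&\CC(2)&\operatorname{adj}a&\mathfrak{sp}(2r,\CC)&(8,6)&(4,3)
\end{array}
\]

Each $\mathbb A$ has a standard basis of \textit{units}. For $\RR,\CC,\HH$ these are the usual ones, and for the direct sums they are the pairs $(a,\pm a)$ with $a$ a unit. For $\RR(2)$ they are $1,\sigma_1,\mathbf i\sigma_2,\sigma_3$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, and for $\CC(2)$ we add the multiples of these four by $\mathbf i$. In every case the units and their negatives form a finite group, units other than $1$ are traceless on $B$, and $a^\sharp=\pm a^{-1}$. Choose a Euclidean product on $B$ invariant under this group, extend it to $S$, and denote transposition by $*$.

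The algebra $\mathfrak c$ has a basis consisting of
\[
aE_{ij}-\varepsilon_i\varepsilon_ja^\sharp E_{ji}\quad(i<j),\qquad\qquad aE_{ii}\quad(a^\sharp=-a),
\]
where $a$ is a unit and $E_{ij}$ are the matrix units. We regard these operators as the edges and loops of a multigraph with vertices $1,\ldots,r$. It has $e$ edges between any two vertices and $l$ loops at each vertex. From now on loops are counted among the edges, and a loop contributes $2$ to the degree of its vertex.

The edges are orthogonal for $\tr XX'$, and each is symmetric or antisymmetric under $*$. Let $\pi_i$ be the projector on the $i$-th block. An edge joining $i\neq j$ has square $\pm(\pi_i+\pi_j)$, and a loop has square $\pm\pi_i$; the sign is plus for the symmetric ones. Hence for any set $\cG$ of edges
\begin{equation}\label{deg}
P(\operatorname{span}\cG)=\frac1{2b}\sum_i\deg_{\cG}(i)\,\pi_i .
\end{equation}

For $D\not\equiv3,7$ there are $e_+$ symmetric edges between any two vertices and $l_+$ symmetric loops at each vertex. For $D\equiv3,7$ an edge is symmetric exactly when $\varepsilon_i\neq\varepsilon_j$. Thus $c=\dim\mathfrak c$ and the largest possible number $c_+$ of symmetric edges are
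\begin{equation}\label{cc}
c=e\,\frac{r(r-1)}2+lr,\qquad
c_+=\begin{cases}e_+\,r(r-1)/2+l_+r,&D\not\equiv3,7,\\ e\,\lfloor r^2/4\rfloor,&D\equiv3,7.\end{cases}
\end{equation}
Lemma~\ref{l1} shows that $0\leq k\leq c$ is necessary for a source-free solution, where $k=n/2-D$. The positive index of the trace form on $\mathfrak c$ is at most $c_+$, so a Lorentzian body requires $k\leq c_+$. We now show that these conditions are sufficient.

\textit{Lowering the eigenvalues.} A $*$-invariant subspace of $\mathfrak c$ is the orthogonal sum of its symmetric and antisymmetric parts, and so it is non-degenerate. For nonzero $X=\pm X^*$ the operator $X^2/\tr X^2=X^*X/\tr X^*X$ is non-negative and has the same kernel as $X$.

Let $\cG$ be a set of edges with all degrees at most $b$. Suppose that it has a subset in which every vertex has degree $1$ or $2$. The components of this subset are paths and cycles, a loop being a cycle. In each component take alternate edges, pairwise without common vertices, so that at most one vertex is left uncovered. Then take one further edge at each uncovered vertex. This gives two disjoint matchings which together cover all vertices.

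Split each matching into its symmetric and antisymmetric edges, and add up the edges in each nonempty part. We obtain at most four mutually orthogonal operators $X=\pm X^*$, and at most two if all edges are symmetric. They have no common kernel, because each is invertible on the sum of the blocks it covers and zero on the other blocks. Include them in a $*$-invariant subspace $\cU\subset\operatorname{span}\cG$ of a prescribed dimension $\nu$. Then $P(\cU)>0$. By (\ref{deg}), the orthogonal complement $\cZ$ of $\cU$ in $\operatorname{span}\cG$ has $P(\cZ)\leq\frac12-P(\cU)<\frac12$. Thus we have

\begin{lemma}\label{l2}
Let $\cG$ be as above and $\nu\leq|\cG|$. Suppose that $\nu\geq4$, or that $\nu\geq2$ and all edges of $\cG$ are symmetric. Then $\operatorname{span}\cG$ contains a $*$-invariant subspace $\cZ$ of codimension $\nu$ with $P(\cZ)<\frac12$.
\end{lemma}

\textit{Regular graphs.} To obtain a Lorentzian body we use the graph of symmetric edges; for $D\equiv3,7$ we assume for now that $r$ is even and that half of the $\varepsilon_i$ are positive. For arbitrary signature we use the graph of all edges. The latter is needed only for $D\geq4$, since for $D=2,3$ the inequality $k=r-D\leq c_+$ always holds. In each case the graph is regular, of degree $\Delta$ say, and has at least $k$ edges.

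If $\Delta<b$, any $k$ edges span a suitable $\cZ$, by (\ref{deg}).

Let $\Delta\geq b$. If $\Delta$ is odd, then $r$ is even, and we delete a perfect matching. One exists because the graph contains a complete or a balanced complete bipartite graph on its vertices. The degree is now even and still at least $b$. By Petersen's theorem \cite{Pet}, a regular multigraph of even degree, loops allowed, is an edge-disjoint union of spanning subgraphs that are regular of degree $2$. The union $\cG$ of $b/2$ of them is regular of degree $b$ and has $n/2\geq D$ edges. Lemma~\ref{l2} with $\nu=D$ gives the required $\cZ$.

\textit{The remaining case.} It remains to obtain a Lorentzian body for $D\equiv3,7$ and $r=2p+1$. Take $\varepsilon_i=1$ for $i\leq p$ and $\varepsilon_i=-1$ for $i>p$.

For $D=3$ we have $b=2$ and $k=2p-2$. Apply Lemma~\ref{l2} with $\nu=2$ to a path of $2p$ symmetric edges through all vertices.

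For $D\geq7$ we have $b/2>D$, so that $k=pb+b/2-D>pb$. The inequality $k\leq c_+=ep(p+1)$ gives $e(p+1)>b$, and since $e$ divides $b$ we get $ep\geq b$. The construction for regular graphs therefore applies to the first $2p$ blocks. It gives a space $\cZ'$ of symmetric operators, of dimension $pb-D$, which vanish on the last block and satisfy $P(\cZ')<\frac12$. We need $b/2$ more operators.

Put $\rho=b/2$ if $e=1$ and $\rho=b/4$ if $e=4$, so that $3\leq\rho\leq p$ and $b/(2\rho)\leq e$. Read the labels $1,\ldots,\rho$ cyclically. For each $i\leq\rho$ choose $b/(2\rho)$ distinct edges $X$ joining $i$ to $r$; they are symmetric. Pair them with as many distinct edges $X'$ joining $i+1$ to $i+2$; these are antisymmetric. For each pair and a fixed $t\in(0,1)$ put $U=\sqrt{1+t}\,X+\sqrt t\,X'$. Since $XX'=X'X=0$,
\[
U^2=(1+t)(\pi_i+\pi_r)-t(\pi_{i+1}+\pi_{i+2}),\qquad \tr U^2=2b>0 .
\]
The $b/2$ operators $U$ are orthogonal to each other and to $\cZ'$, because they involve different edges. Together with $\cZ'$ they span a positive definite space $\cZ$ of dimension $k$, and
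\[
P(\cZ)=P(\cZ')+\frac{1+t}{4}\,\pi_r+\frac{1-t}{4\rho}\sum_{i=1}^{\rho}\pi_i .
\]
This operator is symmetric, and it is less than $\frac12$ when $t$ is close enough to $1$. All cases are now covered, and Lemma~\ref{l1} yields the main result.

\begin{theorem}\label{t2}
Let $D\geq2$ and let $S$ be a spinor module of dimension $n$. A positive-energy supertranslation algebra with odd part $S$, together with an invariant supermetric solving (\ref{SEE}) with $T_{AB}=0$, exists if and only if $S$ is a sum of blocks and
\[
0\leq n/2-D\leq c .
\]
A solution with Lorentzian body exists if and only if, in addition, $n/2-D\leq c_+$. Here $c$ and $c_+$ are given by (\ref{cc}) with $r=n/b$. Every solution has exactly $n/2-D$ central charges and $\Lambda<0$.
\end{theorem}

For $D\leq11$, solving these quadratic inequalities shows that the admissible $n$ are precisely the multiples of $b$ from the following values on.
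\[
\begin{array}{l|cccccccccc}
D&2&3&4&5&6&7&8&9&10&11\\ \hline
b&2&2&4&8&16&16&32&32&32&32\\
\text{least } n,\ \text{any signature}&4&6&8&16&16&16&96&224&512&1056\\
\text{least } n,\ \text{Lorentzian body}&\ 4\ &\ 6\ &\ 8\ &\ 32\ &\ 64\ &\ 128\ &\ 224\ &\ 480\ &\ 992\ &\ 2048
\end{array}
\]
Without central charges $b$ must divide $2D$, which leaves only $(D,n)=(2,4)$, $(3,6)$ and $(4,8)$. The last of these is the case of \cite{AN}. In all other solutions $J$ is injective on $Z$ by (\ref{h}), so every central charge really appears in the bracket.

\textit{An example.} Let $D=4$ and $2\leq N\leq8$. Take real Dirac matrices with $\gamma_0$ antisymmetric and the others symmetric. On $S=\RR^4\otimes\RR^N$ put $\omega(s,t)=-s^T(\gamma_0\otimes1)t$. Choose a simple graph with $N$ vertices, $2N-4$ edges and degrees $\delta_i\leq3$; for $N=8$ the edges of a cube will do. Attach a central charge to each edge $ij$, put $h=1$ and
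\[
J_a=\gamma_a\otimes\diag\sqrt{(4-\delta_i)/8},\qquad
J_{ij}=\tfrac1{\sqrt2}\,\gamma_0\gamma_1\gamma_2\gamma_3\otimes(E_{ij}-E_{ji}).
\]
Then $\tr J_uJ_w=4g(u,w)$, and on the $i$-th block $C=(4-\delta_i)/2+\delta_i/2=2$. By (\ref{Ric}), $R_{AB}=g_{AB}$ and $\Lambda=-(N+1)$.

\section{The warped superspaces.}

One might hope to remove the source in the excluded cases by adding a curved internal space. Let $Y$ be a compact connected manifold without boundary. Let $K_1,\ldots,K_k$ be commuting vector fields on $Y$ that are linearly independent over $\RR$; they may have zeros. We realize the algebra on $\RR^{D|n}\times Y$ by replacing $\partial_p$ with $K_p$ in (\ref{QD}). Discarding central charges that do not occur in the bracket, we may assume that the forms $\Gamma^p$ are linearly independent.

Let $g$ be any invariant supermetric whose body is Lorentzian with $\partial_0$ timelike. The body metric is then $e^{2\varphi}\eta+g_Y$ with $g_Y$ Riemannian. At $\theta=0$ the quantities $\varphi$, $h_{pq}=g(K_p,K_q)$ and $\omega_{\alpha\beta}=g(D_\alpha,D_\beta)$ are smooth functions on $Y$. At each point $\omega$ is an invariant symplectic form. It identifies the invariant symmetric forms on $S$ with $\mathfrak c$, so $k\leq c$.

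The $K_p$ are Killing fields of $g_Y$. The closure of the group they generate is a torus acting effectively, hence freely on a dense open set. So the open set $Y^\circ$ where $\det h\neq0$ is dense. Near a point of $Y^\circ$ choose coordinates $(x^p,y^\mu)$ with $K_p=\partial_p$. As in Section II, the components of $g$ in the frame $(\partial_i,D_\alpha,\partial_\mu)$ depend only on $y$, the odd components vanish, and $V$ is orthogonal to the other frame fields. Locally we thus have a family of homogeneous superspaces over a Riemannian base, with a $Z$-valued connection.

Let $X_\mu$ be the horizontal lifts of an orthonormal frame of the base, whose covariant derivatives vanish at the point considered. They commute with all $E\in W\oplus S$. The vertical part $F_{\mu\nu}$ of $[X_\mu,X_\nu]$ lies in $Z$. Define even self-adjoint operators $L_\mu$ by $2g(L_\mu E,E')=X_\mu g(E,E')$. We sum over repeated $\mu,\nu$ and mark quantities of the fibre by a superscript $0$. The conditions of Section III give
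\begin{gather*}
\nabla_EE'=\nabla^0_EE'-g(L_\mu E,E')X_\mu,\\
\nabla_{X_\mu}E=\nabla_EX_\mu=L_\mu E-\tfrac12g(F_{\mu\nu},E)X_\nu,
\end{gather*}
and $\nabla_{X_\mu}X_\nu=\frac12F_{\mu\nu}$ at the chosen point.

Let $E,E'$ have equal parity. The vertical part of $R(E'',E)E'$ is
\[
R^0(E'',E)E'-g(L_\mu E,E')L_\mu E''+(-1)^{\sigma(E)\sigma(E'')}g(L_\mu E'',E')L_\mu E .
\]
Its supertrace over $E''$ equals $\Ric^0(E,E')+g\big((L_\mu L_\mu-(\str L_\mu)L_\mu)E,E'\big)$. The horizontal trace is
\begin{align*}
g(R(X_\mu,E)E',X_\mu)&=-X_\mu g(L_\mu E,E')+g(\nabla_EX_\mu,\nabla_{X_\mu}E')\\
&=-g\big((X_\mu(L_\mu)+L_\mu L_\mu)E,E'\big)+\tfrac14g(F_{\mu\nu},E)g(F_{\mu\nu},E').
\end{align*}
Adding the two, we find
\begin{equation}\label{warp}
\Ric(E,E')=\Ric^0(E,E')-g\big((X_\mu(L_\mu)+(\str L_\mu)L_\mu)E,E'\big)+\tfrac14g(F_{\mu\nu},E)g(F_{\mu\nu},E').
\end{equation}

Put $f=D\varphi+\frac12\log\det h$ and $\beta=\frac12\log\det\omega$. The traces of $L_\mu$ on $W$ and $S$ are $X_\mu f$ and $X_\mu\beta$. On functions $\psi$ invariant under the $K_p$ we have
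\[
\cL\psi\equiv X_\mu X_\mu\psi+X_\mu(f-\beta)\,X_\mu\psi=\Delta_Y\psi+g_Y\big(\nabla(D\varphi-\beta),\nabla\psi\big),
\]
and the last expression is regular on all of $Y$.

Suppose now that $R_{AB}=\kappa g_{AB}$ with constant $\kappa$. Restrict (\ref{warp}) to $V$, and take its traces over $W$ and $S$. With (\ref{Ric}) this gives, on $Y^\circ$,
\begin{equation}\label{three}
\kappa=\tfrac14\tau-\cL\varphi,\qquad
m\kappa=\tfrac14\tr C-\cL f+\tfrac14|F|^2,\qquad
n\kappa=\tfrac12\tr C-\cL\beta .
\end{equation}
Here $|F|^2=g(F_{\mu\nu},F_{\mu\nu})\geq0$. The function $\tau=-e^{-2\varphi}\tr J_0^2$ is determined by $\varphi$ and $\omega$, so it is continuous on $Y$, and it is positive by Section II.

The first equation extends to $Y$ by continuity. At a maximum of $\varphi$ it gives $\kappa\geq\tau/4>0$. The other two combine into
\[
(2m-n)\kappa=-\cL(2f-\beta)+\tfrac12|F|^2 .
\]
The function $e^{2f-\beta}=e^{2D\varphi}\det h\,(\det\omega)^{-1/2}$ is continuous on $Y$ and vanishes exactly outside $Y^\circ$. So $2f-\beta$ attains a maximum in $Y^\circ$, and evaluation there gives $n\leq2m$. If $k=0$, then $F=0$ and $Y^\circ=Y$, and evaluation at a minimum gives the opposite inequality. We have proved

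\begin{theorem}\label{t3}
If an invariant supermetric on $\RR^{D|n}\times Y$ of the kind described above satisfies $R_{AB}=\kappa g_{AB}$, then $\kappa>0$ and $n/2-D\leq k\leq c$. If $k=0$, then $n=2D$.
\end{theorem}

With $\delta=D+\dim Y-n$, the equation $R_{AB}=\kappa g_{AB}$ implies (\ref{SEE}) with $T_{AB}=0$ and $\Lambda=\kappa(\delta-2)/2$. For $\delta\neq2$ the two are equivalent, and so $\Lambda\neq0$. For $\delta=2$ the supertrace of the source-free equation (\ref{SEE}) forces $\Lambda=0$, as in ordinary two-dimensional gravity; there we take $R_{AB}=\kappa g_{AB}$ as the meaning of ``source-free''.

For $D=4$, $N=1$ we have $c=0$ and $n\neq2D$. Together with Theorem~\ref{t2} this shows that \textit{a source-free compactification to four dimensions exists if and only if $N\geq2$}. For $N\geq2$ one may take $Y$ to be a flat torus of dimension $2N-4$, by making the central coordinates periodic. For $D\geq8$ and $n\leq32$, an invariant supermetric exists only if $n=32$ and $D=8,9,10,11$. Then $n/2-D=8,7,6,5$ exceeds $c=6,3,1,0$ respectively, so no choice of $Y$ removes the source.

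\section{Conclusion}

The non-vanishing of $\Lambda$ found in \cite{AL} follows from positivity of energy and holds in every dimension. The fermionic source can be dispensed with exactly in the cases given by Theorem~\ref{t2}. These include every $N\geq2$ in four dimensions, and all sufficiently large sums of blocks in any dimension. Rescaling $\omega$ preserves (\ref{h}) and (\ref{vac}) and rescales $\tau$. Each solution therefore belongs to a family in which $\Lambda$ takes every negative value while the flat body stays the same. For the $N=1$ superspace of \cite{AL} the source cannot be removed, even by a warped compactification.

Two questions are not settled here. Theorem~\ref{t2} allows the central charges to be chosen, and we give no closed existence criterion for a bracket prescribed in advance. For a general compact $Y$ and $D\neq4$ we have not decided whether the necessary conditions of Theorem~\ref{t3} are sufficient.

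\begin{thebibliography}{99}

\bibitem{AL} A.~V. Aminova and M.~Kh. Lyulinsky, Non-vanishing cosmological constant effect in super-Poincare-invariant Universe, arXiv:1904.07156.

\bibitem{AM} A.~V. Aminova and S.~V. Mochalov, Russian Math. (Iz. VUZ) \textbf{38} (3), 10 (1994).

\bibitem{AV} V.~P. Akulov and D.~V. Volkov, Riemannian superspaces of minimal dimensionality, Theor. Math. Phys. \textbf{41}, 939 (1979).

\bibitem{AN} P. Nath and R. Arnowitt, Phys. Lett. B \textbf{56}, 177 (1975); R. Arnowitt and P. Nath, Phys. Rev. Lett. \textbf{36}, 1526 (1976); Phys. Rev. D \textbf{15}, 1033 (1977).

\bibitem{Nath} P. Nath, Reminiscences of my work with Richard Lewis Arnowitt, arXiv:1502.00639, Sec.~III.

\bibitem{ZGPR} Y. Zhang, M.~D. Gould, A. Pulemotov and J. Rasmussen, Einstein metrics on homogeneous superspaces, arXiv:2411.13864.

\bibitem{AYZ} H. An, Z. Yan and S. Zhang, Invariant Einstein metrics on basic classical Lie supergroups, arXiv:2508.20639.

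\bibitem{Soh} M.~F. Sohnius, Supersymmetry and central charges, Nucl. Phys. B \textbf{138}, 109 (1978).

\bibitem{Kap} A. Kaplan, Riemannian nilmanifolds attached to Clifford modules, Geom. Dedicata \textbf{11}, 127 (1981).

\bibitem{Eb} P. Eberlein, Geometry of 2-step nilpotent groups with a left invariant metric, Ann. Sci. \'Ecole Norm. Sup. \textbf{27}, 611 (1994).

\bibitem{CR} D. Conti and F.~A. Rossi, Einstein nilpotent Lie groups, J. Pure Appl. Algebra \textbf{223}, 976 (2019).

\bibitem{DM} S.~G. Dani and M.~G. Mainkar, Anosov automorphisms on compact nilmanifolds associated with graphs, Trans. Amer. Math. Soc. \textbf{357}, 2235 (2005).

\bibitem{LW} J. Lauret and C. Will, Einstein solvmanifolds: existence and non-existence questions, Math. Ann. \textbf{350}, 199 (2011).

\bibitem{GMN} G.~W. Gibbons, Aspects of supergravity theories, in \textit{Supersymmetry, Supergravity and Related Topics}, World Scientific, 1985; J. Maldacena and C. N\'u\~nez, Int. J. Mod. Phys. A \textbf{16}, 822 (2001).

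\bibitem{Del} P. Deligne, Notes on spinors, in \textit{Quantum Fields and Strings: A Course for Mathematicians}, Vol.~1, Amer. Math. Soc., 1999.

\bibitem{DFLV} R. D'Auria, S. Ferrara, M.~A. Lled\'o and V.~S. Varadarajan, Spinor algebras, arXiv:hep-th/0010124.

\bibitem{Pet} J. Petersen, Die Theorie der regul\"aren graphs, Acta Math. \textbf{15}, 193 (1891).

\end{thebibliography}

\end{document}
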